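\documentclass{amsart}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\gp}{\dot{\gamma}}
\newcommand{\wsec}{\overline{\sec}}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}
\title{The sphere theorem for manifolds with density by a conformal change}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wylie's $1/4$-pinched sphere theorem for a Riemannian manifold $(M,g)$ with density $e^{-f}$. The idea is that his hypothesis makes the metric $e^{-f}g$ strictly $1/4$-pinched in the ordinary sense. This follows from the conformal change formulas and an elementary gradient estimate. Neither weighted comparison geometry nor the Poincar\'e conjecture is used. The argument also works under a weaker hypothesis and, together with the theorem of Brendle and Schoen, gives a diffeomorphism.
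\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,g)$, $n\geq 2$, be a connected Riemannian manifold without boundary, carrying a smooth density $e^{-f}$. Sectional curvature for such spaces was introduced by Wylie \cite{Wy} and studied further in \cite{KW, WY, KWY}. For an orthonormal pair $(V,U)$ it is defined by
\[ \wsec_f^V(U) = \sec(V,U) + \Hess f(V,V) + df(V)^2, \]
and a bound on $\wsec_f$ means a bound for all such pairs at all points. Our subject is the sphere theorem of that paper, \cite[Theorem 1.5]{Wy}. Put $u=e^f$, and let $u_{max}$ and $u_{min}$ be its extreme values.

\begin{theorem}[Wylie] \label{Main}
Let $(M,g)$ be compact and simply connected. If some smooth function $f$ satisfies
\[ \frac14\left(\frac{u_{max}}{u_{min}}\right)^2 < \wsec_f \leq \left(\frac{u_{min}}{u_{max}}\right)^2, \]
then $M$ is homeomorphic to $S^n$.
\end{theorem}

The proof in \cite{Wy} rebuilds the classical theory in the presence of a density. It establishes a weighted conjugate radius estimate, a weighted second variation formula and a weighted index estimate. These are substituted into the proofs of Klingenberg's injectivity radius estimate and of a theorem of Berger. The outcome is a homotopy sphere, so the last step is the Poincar\'e conjecture, that is, the work of Smale, Freedman and Perelman. Kennard, Wylie and Yeroshkin \cite{KWY} later used a weighted Rauch theorem to prove a variant, not treated here, in which the two bounds may involve different densities. Their proof also ends with the Poincar\'e conjecture, as does that of the recent weighted sphere theorem of El-Hasan and Pro \cite{EP}.

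We show instead that the density can be absorbed into the metric. Throughout, $\omega=\max f-\min f$ denotes the oscillation of $f$.

\begin{theorem} \label{ConfPinch}
If $(M,g)$ is compact and
\[ \frac{1+3\omega}{4} < e^f\,\wsec_f \leq 1, \]
then the metric $h=e^{-f}g$ has $\frac14<\sec^h\leq 1$.
\end{theorem}

After a constant is added to $f$, the hypothesis of Theorem \ref{Main} implies this one. Theorem \ref{Main} thus becomes a corollary of the ordinary topological sphere theorem.

\begin{theorem}[Berger \cite{Be}, Klingenberg \cite{Kl}] \label{Classical}
A compact, simply connected Riemannian manifold with $\frac14<\sec\leq1$ is homeomorphic to a sphere.
\end{theorem}

Only the statement of Theorem \ref{Classical} is needed. We nevertheless include a short version of its standard proof, so that the entire argument can be read from textbook tools.

\begin{remark}
A compact manifold with $\frac14<\sec\leq 1$ is diffeomorphic to a spherical space form, by Brendle and Schoen \cite{BS} for $n\geq4$, Hamilton \cite{Ha} for $n=3$, and Gauss-Bonnet for $n=2$. So Theorem \ref{ConfPinch} also shows that the manifold in Theorem \ref{Main} is \emph{diffeomorphic} to $S^n$, which appears to be new. It bears as well on the question, raised in \cite{KW, KWY}, of whether a compact manifold with positive or pinched weighted curvature has a metric with the corresponding unweighted property.
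\end{remark}

Some of our ingredients have appeared before. Wylie \cite[Proposition 2.1]{Wy} found that passing from $(g,f)$ to $(e^{-2f}g,-f)$ exchanges the two arguments of $\wsec_f$, up to a positive factor, and $h$ lies halfway between these two metrics. The metric $h$ occurs in \cite[Proposition 5.30]{WY} as a Codazzi tensor for the weighted connection, and Yeroshkin \cite{Ye} used it to study holonomy. The symmetrization of $\wsec_f$ that we meet below was considered in \cite{KW}, following a suggestion of Wei. What we add is the gradient estimate of Lemma \ref{Gradient} and its use to control the curvature of $h$.

In section 2 we compute the curvature of $h$; in section 3 we prove the gradient estimate; and in section 4 we deduce Theorems \ref{ConfPinch} and \ref{Main}. The final section recalls the proof of Theorem \ref{Classical}, and readers who know that theorem can omit it.

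\section{The conformal change}

Recall that if $h=e^{2\phi}g$, $w$ is a smooth function, and $(V,U)$ is $g$-orthonormal, then
\begin{align*}
e^{2\phi}\sec^h(V,U) &= \sec^g(V,U)-\Hess^g\phi(V,V)-\Hess^g\phi(U,U)\\
&\qquad +d\phi(V)^2+d\phi(U)^2-|d\phi|_g^2,\\
\Hess^h w &= \Hess^g w-d\phi\otimes dw-dw\otimes d\phi+g(\nabla\phi,\nabla w)\,g,
\end{align*}
see \cite[Theorem 1.159]{Bes}. With $\phi=-f/2$ and $w=f$ these formulas read
\begin{align}
e^{-f}\sec^h(V,U) &= \tfrac12\left(\wsec_f^V(U)+\wsec_f^U(V)\right)-\tfrac14\left(df(V)^2+df(U)^2+|df|_g^2\right), \label{Sym}\\
\Hess^h f &= \Hess^g f+df\otimes df-\tfrac12|df|_g^2\,g. \label{Hessian}
\end{align}
So the symmetric part of $\wsec_f$ gives the curvature of $h$ up to a gradient term, while the antisymmetric part gives the trace-free part of $\Hess^h f$. We record this as follows.

\begin{proposition} \label{Conformal}
Let $h=e^{-f}g$ and suppose that $a<e^f\,\wsec_f\leq b$. Then
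\begin{enumerate}
\item $a-\frac12|df|_h^2<\sec^h\leq b$,
\item at each point, any two eigenvalues of $\Hess^h f$ with respect to $h$ differ by at most $b-a$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), multiply (\ref{Sym}) by $e^f$ and use that $0\leq df(V)^2+df(U)^2\leq|df|_g^2$ and $e^f|df|_g^2=|df|_h^2$. For (2), let $V$ and $U$ be $g$-orthonormal eigenvectors with eigenvalues $\lambda$ and $\mu$. By (\ref{Hessian}),
\[ \lambda-\mu=e^f\left(\Hess^h f(V,V)-\Hess^h f(U,U)\right)=e^f\left(\wsec_f^V(U)-\wsec_f^U(V)\right)\leq b-a. \qedhere \]
\end{proof}

\section{Gradient estimate}

The upper bound on $\sec^h$ came for free, and we now use it to bound $|df|_h$. The model is Landau's inequality, which bounds the first derivative of a function in terms of its oscillation and its second derivative. On manifolds there are estimates of this kind that assume a bound on the Laplacian, see \cite{GP}. In our case the Laplacian is just the part of the Hessian that is not controlled. However, it has no effect on the component of the gradient normal to a geodesic, so we measure the oscillation of $f$ along a geodesic sphere.

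In this section all quantities refer to the metric $h$.

\begin{lemma} \label{Gradient}
Let $(M,h)$ be compact with $\sec\leq1$, and let $f$ be a smooth function with oscillation $\omega\leq1$. Suppose that at each point any two eigenvalues of $\Hess f$ differ by at most $\frac34$. Then $|\nabla f|^2\leq\frac32\omega$.
\end{lemma}

\begin{proof}
We may assume $\omega>0$. Set $r=\sqrt{3\omega/2}$ and suppose that $|\nabla f(p)|>r$ at some point $p$. On the unit sphere $S\subset T_pM$ define
\[ F(v)=f(\exp_p(rv)), \]
and let $\theta(v)$ be the angle between $v$ and $\nabla f(p)$. We will show that $F$ oscillates by more than $\omega$.

Fix $v\in S$, let $\gamma(t)=\exp_p(tv)$, and let $N(t)$ be the component of $\nabla f$ perpendicular to $\gp(t)$. Since $\gp$ is parallel, $\dot N$ is the perpendicular component of $\nabla_{\gp}\nabla f-m\gp$ for any number $m$. Taking $m$ midway between the extreme eigenvalues of $\Hess f$ at $\gamma(t)$ gives $|\dot N|\leq\frac38$. As $|N(0)|\geq r\sin\theta(v)$, we obtain
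\[ |N(r)|\geq r\left(\sin\theta(v)-\tfrac38\right). \]
Let $A$ be the differential at $v$ of the map $S\to M$, $v\mapsto\exp_p(rv)$. By the Gauss lemma $A$ maps $v^\perp$ to $\gp(r)^\perp$, so $\nabla F(v)=A^*N(r)$. Since $\sec\leq1$ and $r<\pi$, the Rauch comparison theorem gives $|Aw|\geq(\sin r)|w|$. The two spaces have the same dimension, so $A^*$ satisfies the same bound. Also $\sin r\geq r(1-r^2/6)\geq\frac34r$, because $r^2\leq\frac32$. Therefore
\begin{equation} \label{GradF}
|\nabla F(v)|\geq\tfrac34r^2\left(\sin\theta(v)-\tfrac38\right).
\end{equation}

Now let $c(s)$ be an integral curve of $\nabla F/|\nabla F|$ with $c(0)$ on the equator $\theta=\pi/2$. It has unit speed, so for $|s|\leq1$ we have $\sin\theta(c(s))\geq\cos s\geq1-s^2/2$. In particular it remains in the compact band $\sin\theta\geq\frac12$, where $\nabla F\neq0$ by (\ref{GradF}), and so it is defined on all of $[-1,1]$. Integrating (\ref{GradF}) gives
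\[ \omega\geq F(c(1))-F(c(-1))\geq\frac34r^2\int_{-1}^1\left(\frac58-\frac{s^2}{2}\right)ds=\frac{11}{16}r^2=\frac{33}{32}\omega, \]
a contradiction.
\end{proof}

\section{Pinching}

The two theorems now follow quickly.

\begin{proof}[Proof of Theorem \ref{ConfPinch}]
The hypothesis forces $\omega<1$. Apply Proposition \ref{Conformal} with $a=(1+3\omega)/4$ and $b=1$. It shows that $\sec^h\leq1$ and that the eigenvalues of $\Hess^hf$ at each point differ by at most $\frac34$. Lemma \ref{Gradient} then gives $|df|_h^2\leq\frac32\omega$, and hence
\[ \sec^h>\frac{1+3\omega}{4}-\frac12|df|_h^2\geq\frac14. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Since $u_{max}/u_{min}=e^{\omega}$, the hypothesis is $\frac14e^{2\omega}<\wsec_f\leq e^{-2\omega}$. Adding a constant to $f$ changes neither $\omega$ nor $\wsec_f$, so we may arrange that $\omega\leq f\leq2\omega$. Then
\[ \frac{1+3\omega}{4}\leq\frac{e^{3\omega}}{4}<e^f\,\wsec_f\leq1. \]
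By Theorem \ref{ConfPinch}, Theorem \ref{Classical} applies to $(M,e^{-f}g)$.
\end{proof}

\begin{example}
Theorem \ref{ConfPinch} admits larger densities than Theorem \ref{Main}, whose hypothesis requires $u_{max}/u_{min}<\sqrt2$. On the unit sphere let $u=1+\alpha x_1$ with $0<\alpha<1$. Then $\Hess u=-\alpha x_1g$, so $e^f\,\wsec_f^V(U)=u+\Hess u(V,V)=1$. Thus Theorem \ref{ConfPinch} applies whenever $u_{max}/u_{min}<e$.
\end{example}

\section{The unweighted theorem}

Nothing in this section is new. The first half of the proof is Klingenberg's lifting argument \cite{Kl}, and the second half is the argument of Grove and Shiohama \cite{GS}.

From Morse theory we use the following fact \cite[\S\S16--17]{Mi}. Let $q$ be a regular value of $\exp_p$, and let $\Omega^a$ be the space of piecewise smooth paths $c:[0,1]\to M$ from $p$ to $q$ with $\int_0^1|\dot c|^2dt\leq a^2$. Then the lengths of geodesics from $p$ to $q$ form a discrete set. If $a<b$ lie outside that set, then up to homotopy $\Omega^b$ is obtained from $\Omega^a$ by attaching a $k$-cell for each geodesic of index $k$ with length in $(a,b)$.

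\begin{proof}[Proof of Theorem \ref{Classical}]
By the classification of surfaces we may assume $n\geq3$. Choose $0<\ell<\pi$ with $\sec>(\pi/2\ell)^2$. By the second variation formula, geodesics of length at least $2\ell$ have index at least $n-1\geq2$. By Rauch's theorem, each $\exp_p$ is a local diffeomorphism on the open ball $B\subset T_pM$ of radius $\pi$.

We first show that $\mathrm{inj}(M)>\ell$. If not, there is a geodesic loop $\gamma$ at some point $p$ of length $0<L\leq2\ell$, see \cite[Chapter 13, Proposition 2.12]{doC}. Let $\varepsilon=\frac12\min\{L,\pi-\ell\}$. By Sard's theorem there is a regular value $q=\exp_p(v)$ with $|v|<\varepsilon$. Let $c_0(t)=\exp_p(tv)$, and let $c_1$ be $\gamma$ followed by $c_0$, parametrized with constant speed. Both lie in $\Omega^a$, where we choose $a\in(2\ell+|v|,2\ell+\varepsilon)$ outside the discrete set above. They are homotopic because $M$ is simply connected, and attaching cells of dimension at least two does not join path components. So there is a homotopy $c_s$ between them inside $\Omega^a$.

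Consider the set of $s$ for which $c_s$ lifts under $\exp_p$ to a path in $B$ from $0$ to $v$. It contains $0$ and is open. By the Gauss lemma, every point $w$ of such a lift satisfies $2|w|-|v|\leq\mathrm{length}(c_s)\leq a$. The lifts therefore stay in the compact ball $\{|w|\leq\ell+\varepsilon\}\subset B$, and so the set is also closed. Hence $c_1$ lifts. But $\gamma$ lifts to a radial segment of length $L$, and the remainder of $c_1$ has length $|v|$. This gives $L-|v|\leq|v|$, contradicting $2|v|<2\varepsilon\leq L$.

Now rescale so that $\sec>1$ and $\mathrm{inj}(M)>\pi/2$, and let $p,q$ realize the diameter $D$. By Bonnet-Myers, $\pi/2<D<\pi$. Write $d_p$ and $d_q$ for the distance functions. At $x\neq p,q$, every minimal geodesic to $p$ makes an obtuse angle with every minimal geodesic to $q$. Otherwise Toponogov's theorem would give
\[ 0>\cos D\geq\cos d_p(x)\cos d_q(x). \]
One factor would then lie in $(0,1)$, so the other would be less than $\cos D$, which is impossible as $d_p,d_q\leq D$.

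Making an obtuse angle with all minimal geodesics to $p$ is an open and convex condition on tangent vectors. A partition of unity thus gives a smooth unit vector field $X$ on $M\setminus\{p,q\}$ with this property, equal to $\nabla d_p$ near $p$ and to $-\nabla d_q$ near $q$. By the first variation formula, $d_p$ increases along $X$ at a rate with a positive lower bound on each compact set. So every integral curve runs from $p$ to $q$ in finite time. The curve $\sigma_v$ that leaves $p$ in the unit direction $v$ reaches $q$ at a time $T(v)$, which is continuous in $v$ because $X$ is radial near $q$. The map $tv\mapsto\sigma_v(tT(v))$, $0\leq t\leq1$, then induces a continuous bijection from the unit disc with its boundary collapsed to a point onto $M$. This is the required homeomorphism.
\end{proof}

\end{document}
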